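\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cc}{\mathfrak{c}}

\title[Noncommutative boundary extensions]{Noncommutative boundary extensions and the problem of Hadwin and Paulsen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L07, 37B05}
\keywords{$\Gamma$-essential extension, $\Gamma$-injective envelope, Furstenberg boundary, universal minimal $\Gamma$-space, proximal extension}

\begin{document}

\begin{abstract}
For a discrete group $\Gamma$, we characterize the $\Gamma$-essential inclusions of unital $\Gamma$-$C^*$-algebras in terms of the dynamics on their states. This removes both commutativity and minimality from Naghavi's characterization of $(\Gamma,X)$-boundaries. For countable $\Gamma$, we also prove that the universal minimal $\Gamma$-space $L$ is not a proximal extension of any proper factor. This settles a problem of Hadwin and Paulsen for every minimal $\Gamma$-space $X$: the $\Gamma$-injective envelope of $C(X)$ is $C(L)$ if and only if $X\cong L$.
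\end{abstract}
\maketitle

\section{Introduction}

Kalantar and Kennedy \cite{KK} identified Furstenberg's boundaries of a discrete group $\Gamma$ with the spectra of the $\Gamma$-essential extensions of $\mathbb C$, in the sense of Hamana \cite{H}. Naghavi \cite[Theorem A]{N} proved a relative version. If $\Gamma$ is countable and $Y\to X$ is an extension of a minimal $\Gamma$-space, then $C(X)\subseteq C(Y)$ is $\Gamma$-essential exactly when $Y$ is a minimal strongly proximal extension of $X$ in the sense of Glasner \cite{G75}. She gave equivalent conditions in terms of Poisson maps and contractible measures, and called such a space $Y$ a $(\Gamma,X)$-boundary.

In the commutative setting, minimality has since been removed. Kennedy, Raum and Salomon \cite[Section 5]{KRS} describe the essential extensions of function systems as affinely highly proximal extensions. Kennedy, Kim, Li, Raum and Ursu \cite[Section 4]{KKLRU} develop a boundary theory for \'etale groupoids with compact unit space. For noncommutative algebras there is a further difficulty: essentiality concerns the norms of all matrices over the algebra, while the dynamics on states directly controls only the norms of its self-adjoint elements. Our first result shows that this causes just one obstruction.

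Let $A\subseteq B$ be a unital inclusion of $\Gamma$-$C^*$-algebras. The group $G=U(A)\rtimes\Gamma$ acts on $A$ and $B$ by $(u,s)b=u(sb)u^*$. A set $N$ of states on either algebra is \emph{contractible} if the weak* closure of $GN$ contains all pure states of that algebra. Its \emph{Poisson map} $\mathcal P_N$ takes values in $\ell^\infty(G\times N)$ and is given by $\mathcal P_N(b)(g,\nu)=\nu(g^{-1}b)$. Let $J$ be the closed ideal of $B$ generated by the commutators of elements of $A$. We call the inclusion \emph{admissible} if the annihilator of $J$ in $B$ is commutative. This is automatic when $B$ is commutative, and also when $A$ has no characters. We prove the following (see Theorem \ref{main}).

\vspace{.3cm}
{\bf Theorem A.}
Let $\Gamma$ be a discrete group. Every $\Gamma$-essential unital inclusion of $\Gamma$-$C^*$-algebras is admissible. For an admissible inclusion $A\subseteq B$, the following are equivalent:
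\begin{enumerate}
\item $B$ is a $\Gamma$-essential extension of $A$.
\item For every set $N$ of states on $B$, if $\mathcal P_N$ is isometric on $A_{\sa}$, then it is isometric on $B_{\sa}$.
\item For every set $N$ of states on $B$, if $N|_A$ is contractible, then so is $N$.
\item Every set of states on $B$ which contains an extension of each pure state of $A$ is contractible.
\item For every $b\in B_{\sa}\setminus B_+$ there are $g_1,\dots,g_n\in G$ and $a\in A_{\sa}\setminus A_+$ with $g_1b+\dots+g_nb\le a$.
\end{enumerate}
\vspace{.2cm}

When $A$ has no nontrivial invariant ideals, single states suffice in (2) and (3). In (4) it is then enough to test the extensions of one pure state (Corollary \ref{simple}). For commutative $B$ that corollary is Naghavi's theorem. The equivalence of (2)--(5) is a convexity argument of the kind used in \cite{N,KRS}. The main point is that these scalar conditions imply (1). The lemma responsible is related to the norming subalgebras of Pop, Sinclair and Smith \cite{PSS}. Poisson maps of states and actions of $U(A)$ are also used by Bray and S\'eguin \cite{BS}, to characterize faithfulness of equivariant maps and $C^*$-irreducibility.

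Now let $\Gamma$ be countable and let $L$ be its universal minimal space. Hadwin and Paulsen \cite{HP} showed that $L$ is the $\Gamma$-projective cover of every minimal $\Gamma$-space $X$. They asked whether $C(L)$ is the $\Gamma$-injective envelope $I_\Gamma(C(X))$. Naghavi \cite[Theorem C]{N} used her characterization to show that it is not when $\Gamma$ is infinite and $X$ is a boundary of a finite space. Glasner, Tsankov, Weiss and Zucker \cite[Section 11]{GTWZ} proved that for infinite $\Gamma$ the space $L$ has $2^{\cc}$ automorphisms, where $\cc=2^{\aleph_0}$. By counting, this gives a negative answer whenever $|X|<2^{\cc}$. These results leave open what happens for large factors of $L$, for instance whether $L$ can be the Gleason cover of a proper factor. The next theorem applies to all factors (see Theorems \ref{pairs} and \ref{dich}).

\vspace{.2cm}
{\bf Theorem B.}
Let $\Gamma$ be countable. If $y,y'\in L$ are distinct and proximal, then the orbit closure of $(y,y')$ contains $2^{\cc}$ minimal subsets. Every proximal extension $L\to X$ is a homeomorphism.
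\vspace{.2cm}

Write $I_\Gamma(C(X))=C(\partial_F(\Gamma,X))$. We obtain the complete answer to the problem, together with a dichotomy for the size of $L$ over the boundary (see Theorem \ref{hp}). All isomorphisms in this paper are $\Gamma$-equivariant.

\vspace{.2cm}
{\bf Theorem C.}
Let $\Gamma$ be countable and let $X$ be a minimal $\Gamma$-space. Then
\[
I_\Gamma(C(X))\cong C(L)\quad\text{if and only if}\quad X\cong L.
\]
Moreover, let $\psi:L\to\partial_F(\Gamma,X)$ be any $\Gamma$-map. Either every fibre of $\psi$ has $2^{\cc}$ points, or $\partial_F(\Gamma,X)=X$ and $\psi$ is the quotient map by a finite group of automorphisms of $L$.
\vspace{.2cm}

Section 2 collects the standard facts we use. Section 3 contains the proof of Theorem A and examples showing that its formulation cannot be simplified. Theorems B and C are proved in Section 4.

\section{Preliminaries}

A \emph{$\Gamma$-map} between $\Gamma$-operator systems is an equivariant unital completely positive map. An inclusion $A\subseteq B$ is \emph{$\Gamma$-essential} if every $\Gamma$-map on $B$ which is completely isometric on $A$ is completely isometric. A $\Gamma$-operator system is \emph{$\Gamma$-injective} if $\Gamma$-maps into it extend along completely isometric $\Gamma$-maps. By \cite{H}, a unital $\Gamma$-$C^*$-algebra $A$ is a unital $C^*$-subalgebra of a $\Gamma$-injective, $\Gamma$-essential $\Gamma$-$C^*$-algebra $I_\Gamma(A)$. This algebra is unique, and it is commutative if $A$ is.

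For a unital $C^*$-algebra $B$, we write $B_{\sa}$, $B_+$ and $U(B)$ for its self-adjoint, positive and unitary elements. The spaces $S(B)$ of states and $P(B)$ of pure states carry the weak* topology. The GNS triple of a state $\nu$ is $(\pi_\nu,H_\nu,\xi_\nu)$. We often suppress $\pi_\nu$, and we put $\|b\|_\nu=\|b\xi_\nu\|=\nu(b^*b)^{1/2}$. We use two consequences of Kadison's transitivity theorem \cite[2.8.3]{D}. If $\xi,\eta$ are unit vectors in an irreducible representation of $B$, then $u\xi=\eta$ for some $u\in U(B)$. If they are also orthogonal, then $h\xi=\xi$ and $h\eta=0$ for some $h\in B$ with $0\le h\le1$.

The next lemma is standard (cf.\ \cite[3.4.1]{D}). It replaces the theorem of Azencott used in \cite{N}.

\begin{lemma}\label{milman}
For a nonempty set $M\subseteq S(B)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P(B)\subseteq\overline M$.
\item[(b)] $\|b\|=\sup_{\nu\in M}|\nu(b)|$ for all $b\in B_{\sa}$.
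\item[(c)] If $b\in B_{\sa}$ and $\nu(b)\ge0$ for all $\nu\in M$, then $b\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pure states compute the norm of self-adjoint elements, so (a) implies (b). Applying (b) to $\|b\|1-b$ gives (c). If (c) holds, then the closed convex hull of $M$ is $S(B)$ by the Hahn--Banach theorem, and Milman's theorem gives (a).
\end{proof}

A \emph{$\Gamma$-space} is a nonempty compact Hausdorff space on which $\Gamma$ acts by homeomorphisms. A \emph{$\Gamma$-map} of such spaces is a continuous equivariant map, and an \emph{extension} is a surjective $\Gamma$-map. Points $y,y'$ are \emph{proximal} if the orbit closure of $(y,y')$ meets the diagonal. An extension is \emph{proximal} if any two points in a fibre are proximal. It is \emph{strongly proximal} if every probability measure supported on a fibre has a point mass in its orbit closure. Considering the measures $\frac12(\delta_y+\delta_{y'})$ shows that strongly proximal extensions are proximal.

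The semigroup $\beta\Gamma$ acts on every $\Gamma$-space by $pz=\lim_{s\to p}sz$, and $\Gamma$-maps respect this action. We realize $L$ as a minimal left ideal of $\beta\Gamma$. For any point $z$ of a $\Gamma$-space, $Lz$ is a minimal set. If $z$ lies in a minimal set, then $uz=z$ for some idempotent $u\in L$ \cite[Chapter I]{G76}. For countable $\Gamma$ we need four more facts.
\begin{enumerate}
\item[(L1)] $L$ is $\Gamma$-projective: $\Gamma$-maps from $L$ lift through extensions. Consequently $C(L)$ is $\Gamma$-injective \cite[Section 3]{HP}.
\item[(L2)] The action on $L$ is free, and every $\Gamma$-map $L\to L$ is a homeomorphism \cite{E}. We denote the group of these maps by $\Aut(L)$.
\item[(L3)] As a retract of $\beta\Gamma$, the space $L$ is extremally disconnected. Hence every continuous map from a dense subset of $L$ to a compact Hausdorff space extends continuously to $L$ \cite[6M]{GJ}.
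\item[(L4)] A closed subset of $\beta\Gamma$ is finite or has cardinality $2^{\cc}$ \cite[9.12]{GJ}.
\end{enumerate}

\section{Noncommutative boundary extensions}

In this section $\Gamma$ is any discrete group, $A\subseteq B$ is a unital inclusion of $\Gamma$-$C^*$-algebras, and $G=U(A)\rtimes\Gamma$. The group $G$ acts on states by $(g\nu)(b)=\nu(g^{-1}b)$. Contractible sets and Poisson maps were defined in the introduction. Sets of states are always taken to be nonempty.

\begin{definition}
Let $J$ be the closed ideal of $B$ generated by $\{aa'-a'a:a,a'\in A\}$, and let $J^\perp=\{b\in B:bJ=0\}$. The inclusion $A\subseteq B$ is \emph{admissible} if the ideal $J^\perp$ is commutative.
\end{definition}

Put
\[
D=\{\nu\in P(B):\nu|_A\in P(A)\}.
\]
For $b\in B$ and $\nu\in P(B)$, let
\[
d_b(\nu)=\inf_{a\in A}\|b-a\|_\nu
\]
be the distance from $b\xi_\nu$ to $A\xi_\nu$. The following lemma is the main step towards Theorem A.

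\begin{lemma}\label{cyclic}
Suppose that $A\subseteq B$ is admissible and that $D$ is dense in $P(B)$. Then for all $b\in B$ and $\varepsilon>0$, the set $\{\nu\in P(B):d_b(\nu)<\varepsilon\}$ is open and dense in $P(B)$.
\end{lemma}
\begin{proof}
The set is open because $d_b$ is an infimum of continuous functions. Suppose that $d_b\ge\varepsilon$ on a nonempty open set $W\subseteq P(B)$.

We first claim that some state in $W$ is not multiplicative on $A$. Assume otherwise, and let $\nu\in W$. The vector state of every unit vector $\eta\in H_\nu$ close to $\xi_\nu$ lies in $W$. Hence $\|c\eta\|^2=\langle c^*c\eta,\eta\rangle=0$ for every commutator $c$ of elements of $A$. These vectors $\eta$ span $H_\nu$, so $\pi_\nu(J)=0$. Also $\pi_\nu(J^\perp)=0$. Indeed, otherwise the commutative ideal $J^\perp$ would act irreducibly, giving $\dim H_\nu=1$ and $d_b(\nu)=0$. Thus $\pi_\nu$ vanishes on $I=J+J^\perp$ for every $\nu\in W$.

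On the other hand, let $K$ be the common kernel of the irreducible representations which do not vanish on $I$. Then $K\cap I=0$, so $K\subseteq J^\perp$, and therefore $K=0$. By Lemma \ref{milman}, the vector states of these representations are dense in $P(B)$. One of them lies in $W$. This contradiction proves the claim.

Failure to be multiplicative on $A$ is an open condition, so it holds for some $\nu_1\in W\cap D$. The GNS representation of $\nu_1|_A$ is irreducible of dimension at least two. By transitivity there are $v\in U(A)$ and $h\in A$ with $0\le h\le1$, $\nu_1(h)=1$ and $\nu_1(v^*hv)=0$. After shrinking $W$ we may assume that
\begin{equation}\label{gap}
\nu(h)-\nu(v^*hv)>\tfrac12\qquad(\nu\in W).
\end{equation}

Let $m=\inf_Wd_b\ge\varepsilon$ and $\delta=1/100$. Choose $\nu_0\in W$ and $a\in A$ with $\|b-a\|_{\nu_0}^2<m^2(1+\delta^2)$, and put $x=(b-a)/m$. Then
\[
W_0=\{\nu\in W:\|x\|_\nu^2<1+\delta^2\}
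\]
is an open neighborhood of $\nu_0$. For $\nu\in W_0$, let $p_\nu$ be the projection of $H_\nu$ onto $\overline{A\xi_\nu}$. It commutes with $\pi_\nu(A)$. Since $\|(1-p_\nu)x\xi_\nu\|=d_b(\nu)/m\ge1$, we have
\begin{equation}\label{orth}
\|p_\nu x\xi_\nu\|<\delta,\qquad 1\le\|x\xi_\nu\|<1+\delta\qquad(\nu\in W_0).
\end{equation}

We shall show that
\begin{equation}\label{close}
|\nu_0(w^*hw)-\nu_0(x^*hx)|\le\tfrac15\qquad(w\in U(A)).
\end{equation}
Taking $w=1$ and $w=v$ then contradicts \eqref{gap}, which finishes the proof.

Fix $w\in U(A)$ and put $r=\|w+x\|_{\nu_0}\ge1$. By transitivity there is $u\in U(B)$ with $\|ru-(w+x)\|_{\nu_0}=0$. The map $\nu\mapsto\nu(u^*\cdot u)$ is a homeomorphism of $P(B)$, and $D$ is dense. So there are states $\nu\in W_0$ arbitrarily close to $\nu_0$ such that
\[
\nu(u^*\cdot u)\in D\quad\text{and}\quad\|ru-(w+x)\|_\nu<\delta.
\]
For such a state, put $\zeta=ru\xi_\nu$, $\zeta_1=p_\nu\zeta$ and $\zeta_2=(1-p_\nu)\zeta$. By \eqref{orth},
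\[
\|\zeta_1-w\xi_\nu\|<2\delta,\qquad\|\zeta_2-x\xi_\nu\|<2\delta.
\]
The unit vectors $\eta_i=\zeta_i/\|\zeta_i\|$ therefore satisfy
\[
\|\eta_1-w\xi_\nu\|<4\delta,\qquad\|\eta_2-x\xi_\nu\|<5\delta.
\]
On $A$, the vector functional of $\zeta$ is a multiple of a pure state, and it is the sum of the vector functionals of $\zeta_1$ and $\zeta_2$. Thus $\eta_1$ and $\eta_2$ define the same state on $A$. In particular $\langle h\eta_1,\eta_1\rangle=\langle h\eta_2,\eta_2\rangle$, and so
\[
|\nu(w^*hw)-\nu(x^*hx)|\le8\delta+5\delta(2+\delta)<\tfrac15.
\]
Letting $\nu\to\nu_0$ gives \eqref{close}.
\end{proof}

\begin{lemma}\label{columns}
Under the hypotheses of Lemma \ref{cyclic}, let $T=[b_{ij}]\in M_n(B)$ be self-adjoint. If $\sum_{i,j}a_i^*b_{ij}a_j\ge0$ for all $a_1,\dots,a_n\in A$, then $T\ge0$.
\end{lemma}
\begin{proof}
Suppose that $T$ is not positive. Then its image under the amplification of some irreducible representation of $B$ is not positive. So there are $c_1,\dots,c_n\in B$ and $\gamma>0$ such that the open set
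\[
W=\Big\{\nu\in P(B):\nu\Big(\sum_{i,j}c_i^*b_{ij}c_j\Big)<-\gamma\Big\}
\]
is nonempty. Let $\varepsilon>0$. A finite intersection of dense open sets is dense, so Lemma \ref{cyclic} gives $\nu\in W$ and $a_1,\dots,a_n\in A$ for which the vectors $\eta=(c_i\xi_\nu)_i$ and $\eta'=(a_i\xi_\nu)_i$ of $H_\nu^n$ satisfy $\|\eta-\eta'\|<\varepsilon$. With $C=(\sum_i\|c_i\|^2)^{1/2}$, we get
\[
0\le\langle T\eta',\eta'\rangle\le\langle T\eta,\eta\rangle+\|T\|\varepsilon(2C+\varepsilon)<-\gamma+\|T\|\varepsilon(2C+\varepsilon).
\]
This is impossible for small $\varepsilon$.
\end{proof}

\begin{theorem}\label{main}
If $A\subseteq B$ is $\Gamma$-essential, then it is admissible. For an admissible inclusion $A\subseteq B$, the following are equivalent:
\begin{enumerate}
\item $B$ is a $\Gamma$-essential extension of $A$.
\item For every $N\subseteq S(B)$, if $\mathcal P_N$ is isometric on $A_{\sa}$, then it is isometric on $B_{\sa}$.
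\item For every $N\subseteq S(B)$, if $N|_A$ is contractible, then so is $N$.
\item Every $N\subseteq S(B)$ with $P(A)\subseteq N|_A$ is contractible.
\item For every $b\in B_{\sa}\setminus B_+$ there are $g_1,\dots,g_n\in G$ and $a\in A_{\sa}\setminus A_+$ with $g_1b+\dots+g_nb\le a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that the inclusion is $\Gamma$-essential. The ideals $J$ and $J^\perp$ are $\Gamma$-invariant, and we may assume $J\ne B$. The image $A_0$ of $A$ in $B/J$ is commutative, hence so is $I_\Gamma(A_0)$. Extend the inclusion of $A_0$ to a $\Gamma$-map $\rho:B/J\to I_\Gamma(A_0)$, and define
\[
\theta:B\to I_\Gamma(A_0)\oplus B/J^\perp,\qquad\theta(b)=(\rho(b+J),\,b+J^\perp).
\]
On $A$ this is a $*$-homomorphism with kernel $A\cap J\cap J^\perp=0$. Hence $\theta$ is completely isometric, and $J^\perp$ embeds completely isometrically in a commutative $C^*$-algebra. In such an algebra a row and its transpose have the same norm, so
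\[
\|xx^*+yy^*\|=\|x^*x+y^*y\|\qquad(x,y\in J^\perp).
\]
If $J^\perp$ were noncommutative, it would contain an element $x$ of norm one with $x^2=0$ \cite[2.12.21]{D}. For $y=(x^*x)^{1/2}$, the left side would be $1$ and the right side $2$. Thus the inclusion is admissible.

$(1)\Rightarrow(4)$. For each $\omega\in P(A)$ choose an extension $\nu_\omega\in N$. Let $K_\omega=\overline{A\xi_{\nu_\omega}}$, and let $\theta_\omega:B\to\mathcal B(K_\omega)$ be the compression of $\pi_{\nu_\omega}$. On $A$, the map $\theta_\omega$ is the irreducible representation associated with $\omega$. Define
\[
\theta:B\to\ell^\infty\Big(\Gamma,\prod_\omega\mathcal B(K_\omega)\Big),\qquad\theta(b)(s)=\big(\theta_\omega(s^{-1}b)\big)_\omega.
\]
This is a $\Gamma$-map for the left translation action, and it is an injective $*$-homomorphism on $A$. Hence it is isometric. Every unit vector of $K_\omega$ has the form $u\xi_{\nu_\omega}$ with $u\in U(A)$. Therefore
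\[
\|b\|=\sup_{\omega,s,u}|\nu_\omega(u^*(s^{-1}b)u)|\qquad(b\in B_{\sa}).
\]
By Lemma \ref{milman}, $N$ is contractible.

$(4)\Rightarrow(5)$. Let $b\in B_{\sa}\setminus B_+$. The set
\[
\{\nu\in S(B):\nu(gb)\ge0\text{ for all }g\in G\}
\]
is closed and $G$-invariant, and it does not contain $P(B)$. By (4), it is disjoint from the set $S_\omega$ of all state extensions of some $\omega\in P(A)$. Since $S_\omega$ is compact, there are $g_1,\dots,g_n\in G$ such that the compact convex set $\{(\nu(g_ib))_i:\nu\in S_\omega\}$ misses $[0,\infty)^n$. Strict separation gives $t_i\ge0$ with $\max_{\nu\in S_\omega}\sum_it_i\nu(g_ib)<0$. We may take the $t_i$ rational, and then integral. Allowing repetitions, we obtain a finite sum $b'$ of $G$-translates of $b$ such that $\nu(b')<0$ for all $\nu\in S_\omega$.

The formula $\ell(x)=\inf\{\omega(a):a\in A_{\sa},\ a\ge x\}$ defines a sublinear functional on $B_{\sa}$. By the Hahn--Banach theorem there is a linear functional $\nu\le\ell$ with $\nu(b')=\ell(b')$. It is positive and agrees with $\omega$ on $A_{\sa}$, so it defines an element of $S_\omega$. Hence $\ell(b')<0$. Thus some $a\in A_{\sa}$ satisfies $a\ge b'$ and $\omega(a)<0$.

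$(5)\Rightarrow(3)$. Suppose that $N|_A$ is contractible, and let $b\in B_{\sa}$ be nonnegative on $GN$. Any $a\in A_{\sa}$ which majorizes a sum of $G$-translates of $b$ is nonnegative on $GN$, and so is positive by Lemma \ref{milman}. By (5), $b$ is positive. Lemma \ref{milman} now shows that $N$ is contractible.

$(2)\Leftrightarrow(3)$. Apply Lemma \ref{milman} to $GN$ and to its restriction to $A$.

$(3)\Rightarrow(1)$. The set $D$ is $G$-invariant, and $D|_A=P(A)$ because pure states have pure extensions. By (3), $D$ is dense in $P(B)$, so Lemma \ref{columns} applies.

Let $\theta:B\to\mathcal V$ be a $\Gamma$-map which is completely isometric on $A$. By $\Gamma$-injectivity there is a $\Gamma$-map $\rho:\mathcal V\to I_\Gamma(A)$ such that $\psi=\rho\theta$ is the identity on $A$. Then $A$ lies in the multiplicative domain of $\psi$. So $\psi$ is an $A$-bimodule map, and in particular it is $G$-equivariant. The set $N=\{\tau\psi:\tau\in S(I_\Gamma(A))\}$ is thus $G$-invariant, and $N|_A=S(A)$. By (3) and Lemma \ref{milman}, every $b\in B_{\sa}$ with $\psi(b)\ge0$ is positive.

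Now let $T=[b_{ij}]\in M_n(B)$ be self-adjoint with $[\psi(b_{ij})]\ge0$. For $a_1,\dots,a_n\in A$,
\[
\psi\Big(\sum_{i,j}a_i^*b_{ij}a_j\Big)=\sum_{i,j}a_i^*\psi(b_{ij})a_j\ge0.
\]
Hence $\sum_{i,j}a_i^*b_{ij}a_j\ge0$, and $T\ge0$ by Lemma \ref{columns}. An arbitrary matrix $R$ is a contraction if and only if $\left(\begin{smallmatrix}1&R\\R^*&1\end{smallmatrix}\right)\ge0$. It follows that $\psi$ is completely isometric. Since $\rho$ and $\theta$ are complete contractions, $\theta$ is completely isometric too.
\end{proof}

\begin{corollary}\label{simple}
Suppose that $A$ has no nontrivial $\Gamma$-invariant closed ideals, and that either $A$ is noncommutative or $B$ is commutative. Fix $\omega\in P(A)$. The following are equivalent:
\begin{enumerate}
\item $B$ is a $\Gamma$-essential extension of $A$.
\item For every $\nu\in S(B)$, if $\mathcal P_{\{\nu\}}$ is isometric on $A_{\sa}$, then it is isometric on $B_{\sa}$.
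\item Every state on $B$ with contractible restriction to $A$ is contractible.
\item Every state on $B$ which extends $\omega$ is contractible.
\end{enumerate}
\end{corollary}
\begin{proof}
If $A$ is noncommutative, its commutator ideal is nonzero and invariant, so $J=B$. Thus the inclusion is admissible in both cases. The orbit $G\omega$ consists of the vector states of the representations $a\mapsto\pi_\omega(sa)$, $s\in\Gamma$. Their common kernel is a proper invariant ideal, hence zero, so $\omega$ is contractible by Lemma \ref{milman}. This gives $(3)\Rightarrow(4)$. The same lemma gives $(2)\Leftrightarrow(3)$, and Theorem \ref{main} gives $(1)\Rightarrow(3)$. Finally, (4) implies condition (4) of that theorem, because a set containing a contractible state is contractible.
\end{proof}

Let $A=C(X)$ and $B=C(Y)$ for an extension $Y\to X$ of a minimal $\Gamma$-space. Then $U(A)$ acts trivially, and the extensions of pure states are the probability measures supported on a fibre. All of these are contractible exactly when $Y$ is minimal and the extension is strongly proximal. So Corollary \ref{simple} contains \cite[Theorem A]{N}.

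We close the section with three examples concerning the form of Theorem \ref{main}. First, $G$ cannot be replaced by $\Gamma$. If $\Gamma$ is trivial and $A=B=M_2(\mathbb C)$, then condition (4) of Corollary \ref{simple} would fail.

Second, without minimality one needs sets of states. Let $\Gamma$ act trivially, and let $Y\to X$ map three points onto two. No single measure on $X$ is contractible, so the conditions on single measures hold vacuously. Yet the extension is not essential, as restriction to a suitable two-point subset of $Y$ shows. The remark on non-minimal spaces in the introduction of \cite{N} should be amended accordingly.

Third, admissibility does not follow from (2)--(5). Let $A=\mathbb C$, let $B$ be the Calkin algebra, and let $\Gamma=U(B)$ act by conjugation. This inclusion is not admissible, but every state $\nu$ on $B$ is contractible. To see this, take $b\in B_{\sa}\setminus B_+$. A spectral projection of a self-adjoint lift of $b$ yields $\gamma>0$ and a nonzero projection $p\in B$ with $b\le-\gamma p+\|b\|(1-p)$. All projections in $B$ other than $0$ and $1$ are unitarily equivalent. Hence $1-p$ has arbitrarily many mutually orthogonal conjugates, and $\inf_u\nu(u(1-p)u^*)=0$. Thus $\nu(ubu^*)<0$ for some unitary $u$, and Lemma \ref{milman} applies.

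\section{On the problem of Hadwin and Paulsen}

From now on $\Gamma$ is countable. If $C(X)\subseteq C(L)$ is $\Gamma$-essential, then $L\to X$ is proximal by the previous section. To rule this out, we construct a cocycle on $L$ adapted to a given proximal pair, and use projectivity to write it as a coboundary. The cocycle is built along an increasing sequence of equivalence relations with finite classes. This device comes from the generic hyperfiniteness theorem of Sullivan, Weiss and Wright \cite{SWW}. Constructing skew products as limits of coboundaries is also classical; see \cite{GW}. We prove what we need directly.

Call an equivalence relation $E$ on $L$ \emph{elementary} if
\begin{equation}\label{elem}
E=\bigcup_{s\in S}\{(sz,z):z\in U_s\}
\end{equation}
for a finite set $S\subseteq\Gamma$ and clopen sets $U_s\subseteq L$. The classes of $E$ are then finite. By freeness, $\{z:(sz,z)\in E\}$ is clopen for every $s\in\Gamma$.

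\begin{lemma}\label{tower}
Let $E$ be an elementary equivalence relation on $L$.
\begin{enumerate}
\item[(i)] Let $T_0,T_1\subseteq L$ be finite, with no point of $T_0$ equivalent to a point of $T_1$. Then some clopen union of $E$-classes contains $T_1$ and misses $T_0$.
\item[(ii)] Let $z\in L$ and let $F\subseteq\Gamma$ be finite. Then there is an elementary $E'\supseteq E$ such that $Fz$ lies in the $E'$-class of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E$ as in \eqref{elem}.

(i) Choose a clopen set $V\supseteq T_1$ which misses the finitely many points equivalent to points of $T_0$. Its saturation $\bigcup_{s\in S}s(V\cap U_s)$ has the required properties.

(ii) Write the saturation of $Fz\cup\{z\}$ as $Tz$, with $T\subseteq\Gamma$ finite. By freeness, $z$ has a clopen neighborhood $U$ such that the sets $tU$, $t\in T$, are pairwise disjoint. Shrink $U$ so that each $tU$ is contained in or disjoint from each $U_s$. If $tU\subseteq U_s$, then $stz\in Tz$, and so $st\in T$. Consequently, the sets $Tw$, $w\in U$, are unions of $E$-classes. They partition the clopen set $TU$. Let $E'$ have these sets as its classes in $TU$, and let it agree with $E$ outside $TU$. Then $E'$ is the union of the sets $\{(t't^{-1}w,w):w\in tU\}$ for $t,t'\in T$ and the sets $\{(sw,w):w\in U_s\setminus TU\}$ for $s\in S$. So it is elementary.
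\end{proof}

\begin{theorem}\label{pairs}
If $y,y'\in L$ are distinct and proximal, then $R=\overline{\Gamma(y,y')}$ contains $2^{\cc}$ minimal subsets.
\end{theorem}
\begin{proof}
By (L4) there are at most $2^{\cc}$ minimal subsets. Let $Q=(\mathbb Z/2\mathbb Z)^{\cc}$. This compact abelian group has cardinality $2^{\cc}$, and it is separable by the Hewitt--Marczewski--Pondiczery theorem. Let $(q_n)_{n\ge0}$ list a countable dense subset of $Q$, with each element repeated infinitely often. Then every point of $Q$ is a cluster point of $(q_n)$. Let $F_0\subseteq F_1\subseteq\cdots$ be finite sets with union $\Gamma$.

We construct elementary relations $E_0\subseteq E_1\subseteq\cdots$, locally constant maps $f_n:L\to Q$, and elements $t_n\in\Gamma$ such that:
\begin{enumerate}
\item[(a)] $f_n(y)=f_n(y')=0$, and $f_{n+1}-f_n$ is constant on $E_n$-classes;
\item[(b)] the $E_{n+1}$-class of $y$ contains $F_ny\cup F_nt_ny$, and that of $y'$ contains $F_nt_ny'$;
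\item[(c)] $f_{n+1}(st_ny')-f_{n+1}(st_ny)=q_n$ for all $s\in F_n$.
\end{enumerate}
Let $E_0$ be equality and $f_0=0$. Suppose that $E_n$ and $f_n$ are given, and let $S$ be as in \eqref{elem} for $E_n$. By proximality there are $z_0\in L$ and a net $(r_i)$ in $\Gamma$ with $r_iy\to z_0$ and $r_iy'\to z_0$. The following three statements hold for all large $i$.
\begin{itemize}
\item We have $f_n(sr_iy)=f_n(sr_iy')$ for all $s\in F_n$. Indeed, both sides are eventually equal to $f_n(sz_0)$.
\item The set $F_nr_iy'$ misses the $E_n$-classes of $y$ and $y'$. By freeness, $F_nry'$ meets these classes for only finitely many $r\in\Gamma$. The net eventually avoids each such $r$, because $ry\ne ry'$.
\item No point of $F_nr_iy'$ is $E_n$-equivalent to a point of $F_nr_iy$. Otherwise, along a subnet, $r_iy'=gr_iy$ for a fixed $g$ in the finite set $F_n^{-1}SF_n$. In the limit $z_0=gz_0$. Freeness gives $g=e$, and then $y'=y$.
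\end{itemize}
Let $t_n=r_i$ for such an $i$. By Lemma \ref{tower}(i), there is a clopen union $W$ of $E_n$-classes which contains $F_nt_ny'$ and misses $F_nt_ny\cup\{y,y'\}$. Put $f_{n+1}=f_n+q_n$ on $W$, and $f_{n+1}=f_n$ elsewhere. Then (a) and (c) hold. Two applications of Lemma \ref{tower}(ii) give $E_{n+1}$ satisfying (b). This completes the construction.

For $s\in\Gamma$, the clopen sets $D_{s,n}=\{z:(sz,z)\in E_n\}$ increase with $n$. By (b), their union $D_s$ contains $\Gamma y$, so it is dense. By (a),
\[
f_m(sz)-f_m(z)=f_n(sz)-f_n(z)\qquad(z\in D_{s,n},\ m\ge n).
\]
These common values define a continuous map $D_s\to Q$. By (L3), it extends to a continuous map $c_s:L\to Q$. The cocycle identity
\[
c_{st}(z)=c_s(tz)+c_t(z)
\]
holds for $z\in\Gamma y$, since all three terms are then computed from a single $f_m$. By continuity it holds on $L$.

Thus $s(z,q)=(sz,q+c_s(z))$ makes $L\times Q$ an extension of $L$. By (L1), this extension has a continuous equivariant section $z\mapsto(z,f(z))$. Equivariance means that $f(sz)-f(z)=c_s(z)$. It follows that $f-f_n$ is constant on $E_n$-classes for every $n$. By (a) and (b), for $s\in F_n$,
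\[
f(st_ny)=f_{n+1}(st_ny)+f(y),\qquad f(st_ny')=f_{n+1}(st_ny')+f(y').
\]
Together with (c), this gives
\begin{equation}\label{diff}
f(st_ny')-f(st_ny)=q_n+f(y')-f(y)\qquad(s\in F_n).
\end{equation}

For $q\in Q$, put
\[
R_q=\{(z,z')\in R:f(sz')-f(sz)=q\text{ for all }s\in\Gamma\}.
\]
These sets are closed, invariant and pairwise disjoint. Given $q$, choose a subnet of the indices $n$ along which the right side of \eqref{diff} tends to $q$ and $t_n(y,y')$ converges. Each $s\in\Gamma$ eventually lies in $F_n$, so the limit of $t_n(y,y')$ belongs to $R_q$. Hence each of the $2^{\cc}$ sets $R_q$ is nonempty, and so contains a minimal subset.
\end{proof}

For an extension $\varphi:L\to X$, let
\[
\Aut(\varphi)=\{\alpha\in\Aut(L):\varphi\alpha=\varphi\}.
\]
For a one-point space $X$, the next theorem recovers the cardinality of $\Aut(L)$ found in \cite{GTWZ}.

\begin{theorem}\label{dich}
Let $\varphi:L\to X$ be an extension. Either $|\Aut(\varphi)|=2^{\cc}$, or $\Aut(\varphi)$ is finite and its orbits are the fibres of $\varphi$. If $\varphi$ is proximal, then it is a homeomorphism.
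\end{theorem}
\begin{proof}
Two $\Gamma$-maps on $L$ which agree at one point are equal. Hence $\Aut(\varphi)$ acts freely on each fibre, and $|\Aut(\varphi)|\le2^{\cc}$ by (L4).

Let $R_\varphi=\{(z,z'):\varphi(z)=\varphi(z')\}$. By universality, any minimal subset of $R_\varphi$ is the image of a $\Gamma$-map $(\alpha_1,\alpha_2):L\to L\times L$. By (L2), $\alpha_1$ and $\alpha_2$ are automorphisms, so this subset is the graph of $\alpha_2\alpha_1^{-1}\in\Aut(\varphi)$. If some fibre contains two distinct proximal points, Theorem \ref{pairs} therefore gives $|\Aut(\varphi)|=2^{\cc}$.

Suppose that no fibre contains such points, and let $(z,z')\in R_\varphi$. Choose an idempotent $u\in L$ with $uz=z$. Then $\varphi(uz')=\varphi(uz)=\varphi(z')$. Also $uz'$ is proximal to $z'$, because $u(uz')=uz'$. Hence $uz'=z'$. So $(z,z')$ belongs to the minimal set $L(z,z')\subseteq R_\varphi$, and $z'=\alpha(z)$ for some $\alpha\in\Aut(\varphi)$. Thus $\Aut(\varphi)$ acts freely and transitively on each fibre. By (L4), it is finite or has cardinality $2^{\cc}$. This proves the dichotomy.

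Finally, let $\varphi$ be proximal. The graph of any $\alpha\in\Aut(\varphi)$ is closed and invariant and consists of proximal pairs, so it meets the diagonal. Hence $\alpha$ is the identity. By the dichotomy, the fibres of $\varphi$ are singletons.
\end{proof}

In algebraic terms, every proper $\Gamma$-invariant unital $C^*$-subalgebra of $C(L)$ is fixed pointwise by a nontrivial equivariant automorphism of $C(L)$.

\begin{theorem}\label{hp}
Let $X$ be a minimal $\Gamma$-space, let $\pi:\partial_F(\Gamma,X)\to X$ be the canonical extension, and let $\psi:L\to\partial_F(\Gamma,X)$ be a $\Gamma$-map. Exactly one of the following holds:
\begin{enumerate}
\item[(i)] every fibre of $\psi$ has cardinality $2^{\cc}$;
\item[(ii)] $\pi$ is a homeomorphism, and $\psi$ is the quotient map by a finite subgroup of $\Aut(L)$.
\end{enumerate}
Moreover, $I_\Gamma(C(X))\cong C(L)$ if and only if $X\cong L$.
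\end{theorem}
\begin{proof}
By the commutative case of Corollary \ref{simple}, $\partial_F(\Gamma,X)$ is minimal and $\pi$ is strongly proximal. In particular $\psi$ is surjective and $\pi$ is proximal. Put $\varphi=\pi\psi$, and let $\alpha\in\Aut(\varphi)$. The set $\{(\psi(z),\psi(\alpha z)):z\in L\}$ is closed and invariant and consists of proximal pairs. It therefore meets the diagonal, and so $\psi\alpha=\psi$. Thus $\Aut(\varphi)$ acts freely on every fibre of $\psi$.

If $|\Aut(\varphi)|=2^{\cc}$, then (i) follows from (L4). Otherwise, by Theorem \ref{dich}, $\Aut(\varphi)$ is finite and its orbits are the fibres of $\varphi$. Then $\psi$ and $\varphi$ have the same fibres, which gives (ii). The two alternatives are clearly exclusive.

If $I_\Gamma(C(X))\cong C(L)$, we may choose $\psi$ to be a homeomorphism. Then (i) fails, so $\pi$ is a homeomorphism and $X\cong L$. The converse holds because $C(L)$ is $\Gamma$-injective.
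\end{proof}

The problem of Hadwin and Paulsen concerns countable groups, and countability is used in the induction proving Theorem \ref{pairs}. We do not know whether every proximal extension $L\to X$ is a homeomorphism when $\Gamma$ is uncountable.

\end{document}
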